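# Delocalization of the quasi-periodically driven one-dimensional Anderson model for generic frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Anderson model whose random potential is modulated by $M$ incommensurate harmonic oscillations. Numerical work of Yamada and Ikeda indicates that it is localized for $M=2$, and for $M\ge3$ below a critical strength $\epsilon_c>0$. We prove that these localized phases are absent for generic frequencies. For every $M\ge2$, every disorder strength $W>0$ and every $0<\epsilon<M^{-1/2}$, there is a dense $G_\delta$ set of incommensurate frequency vectors for which the mean square displacement is unbounded. Along a sequence of times it exceeds $(\log t)^\gamma$ for every $\gamma<2$. Two colors therefore suffice to destroy localization, however weak the drive and however strong the disorder. The mechanism is adiabatic passage through avoided crossings of distant Floquet states.

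## I. Introduction

A wave packet in a static disordered chain stays localized, whereas noise makes it spread. A drive with finitely many incommensurate frequencies, or colors, lies between these cases. One may ask how many colors are needed to release the packet.

Yamada and Ikeda [1] studied this question numerically. They found localization for $M\le2$, and a transition to diffusion at a positive strength $\epsilon_c$ for $M\ge3$. Hatami *et al.* [2] had argued that localization survives any finite number of colors.

The rigorous results that we know of for weak driving are stability theorems at strong disorder. Soffer and Wang [3] and Ducatez and Huveneers [4] treat periodic drives. Bourgain and Wang [5] treat quasi-periodic drives that decay in space, for a large set of Diophantine frequencies. We know of no earlier proof that the model of Ref. [1] delocalizes for any finite $M$.

A possible mechanism is known from static systems. Khemani, Nandkishore and Sondhi [6] argued that a slow perturbation moves charge through avoided crossings, over a distance logarithmic in its duration; see also Ref. [7]. De Roeck, Elgart and Fraas [8] proved that such crossings occur on all scales in the static Anderson chain. Generic instability of localization is also familiar from Liouville potentials [9] and rank-one perturbations [10].

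Here we prove delocalization for two or more colors. Near any commensurate frequency vector, the drive is periodic with a slowly drifting relative phase. We show that this drift carries the particle arbitrarily far. The main difficulty is that a Floquet problem has infinitely many channels. Distant levels might move in parallel, or cross without coupling, and both possibilities must be excluded with a probability that does not decay with the distance.

Section II introduces the model and states the result. Section III estimates tunneling under a commensurate drive. Section IV constructs the avoided crossings and completes the proof. A summary is given in Sec. V, and three supporting arguments are in the appendices.

## II. Model

### A. Equation of motion and result

We study the A-model of Ref. [1],

$$
i\partial_t\psi_x=\psi_{x-1}+\psi_{x+1}+V_x\,g(\theta+\omega t)\psi_x,\qquad g(\theta)=1+\frac{\epsilon}{\sqrt M}\sum_{j=1}^M\cos\theta_j . \tag{1}
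$$

The $V_x$ are independent and uniform on $[-W,W]$, and $\hbar$ is absorbed into $t$ and $\omega$. We write $\Delta$ for the hopping term, $U(t;\theta,\omega)$ for the propagator and $\mathbb E$ for the disorder average. The mean square displacement (MSD) is

$$
m_2(t;\theta,\omega)=\mathbb E\sum_x x^2\,|\langle x|U(t;\theta,\omega)|0\rangle|^2 .
$$

We assume $0<\epsilon<M^{-1/2}$, so that $0<g_-\le g\le2$. This covers the working range $\epsilon<0.3$ of Ref. [1] for all $M\le11$, including the thresholds reported there.

**Theorem.** *Let $M\ge2$, $W>0$ and $0<\epsilon<M^{-1/2}$, and fix the initial phases $\theta^0$, for instance $\theta^0=0$. There is a dense $G_\delta$ set $\mathcal G\subset(0,\infty)^M$ of rationally independent vectors such that*

$$
\limsup_{t\to\infty}\frac{m_2(t;\theta^0,\omega)}{(\log t)^\gamma}=\infty\qquad\text{for all }\omega\in\mathcal G,\ \gamma<2 . \tag{2}
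$$

For fixed $R>0$ and $0<\gamma<2$, the set of $\omega$ with $m_2(t;\theta^0,\omega)\le R\log^\gamma(2+t)$ for all $t\ge0$ is closed. By Baire's theorem it is enough to show that each such set has empty interior.

Suppose that one of them has an interior point. Appendix A then gives an open set $\mathcal O$ such that

$$
m_2(t;\theta,\omega)\le C\log^\gamma(2+t)\qquad\text{for all }t\ge0,\ \text{all }\theta,\ \text{all }\omega\in\mathcal O . \tag{3}
$$

We assume Eq. (3) from now on and derive a contradiction.

### B. Autonomous representation

Choose distinct positive integers $p_1,\dots,p_M$ with greatest common divisor 1, and an interval $[\Omega_1,\Omega_2]$, such that $\Omega p\in\mathcal O$ for all $\Omega$ in it. Put

$$
\theta(s,\phi)=(\pi+p_1s+\phi,\ \pi+p_2s,\dots,\pi+p_Ms),\qquad g_\phi(s)=g(\theta(s,\phi)).
$$

Let $\langle\cdot\rangle$ be the mean over $s\in\mathbb R/2\pi\mathbb Z$, let $\mathfrak h$ be the corresponding $L^2$ space, and let $D=-i\Omega\partial_s$. For an interval $I\subset\mathbb Z$, the quasi-energy operator on $\ell^2(I)\otimes\mathfrak h$ is

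$$
K_I(\phi)=D+\Delta_I+g_\phi V .
$$

For $\omega=\Omega p+(\nu,0,\dots,0)$ and initial phases $\theta(s,\phi_0)$, Eq. (1) is solved by $\psi(t)=\Psi(t,s+\Omega t)$, where

$$
i\partial_t\Psi=K_{\mathbb Z}(\phi_0+\nu t)\Psi . \tag{4}
$$

For finite $I$ the spectrum of $K_I$ is discrete and $\Omega$-periodic. The $|I|$ eigenfunctions in one period form an orthonormal basis of $\ell^2(I)$ at every $s$. A common increase of all $V_x$ strictly raises each eigenvalue, so a given real $E$ is almost surely not an eigenvalue.

We write $P_x$ for the projection on site $x$, and $G_I(x,y)$ for the blocks of $(K_I-z)^{-1}$. These are operators on $\mathfrak h$, and $z=E$ is real unless stated otherwise. The *tunneling operator* of an interval is

$$
\tau_{[x,y]}=G_{[x,y]}(x,y),\qquad \tau_n=\tau_{[1,n]} .
$$

The Hilbert–Schmidt norm is $\|\cdot\|_2$.

The analytic function $\phi\mapsto\langle1/g_\phi\rangle$ is not constant. Indeed, expanding $1/g_\phi$ as a geometric series gives nonnegative Fourier coefficients. The harmonic $(p_2,-p_1,0,\dots,0)$ survives the mean over $s$ and contributes a positive multiple of $e^{ip_2\phi}$. We can therefore fix a closed rectangle $Q_0$ of pairs $(E,\phi)$ on which

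$$
0\le E\le\tfrac12\min(1,\Omega_1),\qquad \partial_\phi\langle1/g_\phi\rangle\ne0 . \tag{5}
$$

This is where $M\ge2$ is used. Below, $c$ and $C$ are positive constants independent of the lengths $n$ and $r$.

## III. Localized states of the commensurate drive

### A. Lower bound on tunneling

**Lemma 1.** *For every potential and every $(E,\phi)\in Q_0$,*

$$
\int_{\Omega_1}^{\Omega_2}\log^-\|\tau_n\|\,d\Omega\le Cn .
$$

*Proof.* Put $T=1/\Omega$ and $H(s)=\Delta_{[1,n]}+g_\phi(s)V-E$. The number $\langle1,\tau_n1\rangle$ equals $\langle\psi_1\rangle$, where $\psi$ is the periodic solution of

$$
\psi'=-iTH\psi+iT|n\rangle .
$$

Let $Y(s,s')$ be the homogeneous propagator and let $Z=(1-Y(2\pi,0))/(2\pi iT)$. Both are entire in $T$, with norms bounded uniformly in $n$ on each disc. Periodicity gives $\psi(0)=Z^{-1}\langle Y(2\pi,\cdot)\rangle|n\rangle$.

Hence $F(T)=\det Z\,\langle\psi_1\rangle$ is entire, and $|F|,|\det Z|\le C^n$ on a fixed large disc. At $T=0$ we have $Z=\langle H\rangle$, a tridiagonal matrix with unit off-diagonal entries. The value $F(0)$ is its corner cofactor, so $|F(0)|=1$.

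Apply the submean inequality for $\log|F|$ at $0$, in the disc slit along $[1/\Omega_2,1/\Omega_1]$. Harmonic measure has a density bounded below on the slit, so $\int\log^-|F|\,dT\le Cn$ there. Finally, $\|\tau_n\|\ge C^{-n}|F|$. ∎

By Fubini's theorem and Fatou's lemma, we can fix $\Omega$ so that the following integral is finite for all $n$ and

$$
\int_{Q_0}\mathbb E\log^-\|\tau_n\|\le Cn\quad\text{for infinitely many }n . \tag{6}
$$

### B. Upper bound on tunneling

Put $q_n=\mathbb E\|\tau_n\|_2^{1/2}$. Appendix B proves that, for $0<\sigma<1$, $|z|\le2$ and $\operatorname{Im}z\ge0$,

$$
\mathbb E\|G_I(z;x,y)\|_2^\sigma\le C_\sigma,\qquad q_{n+n'+1}\le C_1q_nq_{n'} . \tag{7}
$$

Here $I$ is finite if $z$ is real. We use the fractional moment method [11], started from slow transport as in Ref. [12].

**Lemma 2.** *There is a set $Q\subset Q_0$ of positive measure with the following property. For each $\sigma<1$ there is $\mu>0$ such that*

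$$
\mathbb E\sum_{y\in I}\big(e^{\mu|x-y|}\|G_I(x,y)\|\big)^\sigma\le C, \tag{8}
$$

*uniformly in $(E,\phi)\in Q$, finite $I$ and $x\in I$.*

*Proof.* Put $z=E+i\eta$ with $\eta=n^{-3/2}$. We use $G(z+\Omega)=e^{is}G(z)e^{-is}$, Plancherel's theorem and Eq. (3). For $x\in\{0,1\}$ and $y\in\{n,n+1\}$, they give

$$
\int_0^\Omega\mathbb E\|G_{\mathbb Z}(z;x,y)\|_2^2\,dE=2\pi\int_0^\infty e^{-2\eta t}\,\mathbb E\big\langle|U_{xy}(t)|^2\big\rangle\,dt\le Cn^{-1/2}\log^\gamma n .
$$

Two resolvent identities give, at the same $z$,

$$
\|\tau_n\|_2\le\big(1+\|G_{[1,n]}(n,n)\|\big)\big(1+\|G_{[1,\infty)}(1,1)\|\big)\sum_{x,y}\|G_{\mathbb Z}(x,y)\|_2 .
$$

By Eq. (7), $\|\tau_n(z)\|_2\to0$ in measure, jointly in $(E,\phi)$ and the disorder.

To pass to real energy, let $(E_j,\psi_j)$ be the eigenpairs of $K_{[1,n]}$. Then

$$
\|\tau_n(E)-\tau_n(z)\|_2\le\sum_j\frac{\eta\,\|\psi_j(1)\|\,\|\psi_j(n)\|}{|E_j-E|^2},
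$$

and $\sum\|\psi_j(1)\|\|\psi_j(n)\|\le1$ over one period. Remove the energies within $n^{-5/4}$ of the spectrum, which have measure at most $2n^{-1/4}$ per period. On the remaining energies, the right side has integral at most $2n^{-1/4}$.

Thus $\|\tau_n(E)\|_2\to0$ in measure, and Eq. (7) implies $\int_{Q_0}q_n\to0$. For some $n_0$, the set $Q=\{C_1q_{n_0}\le1/2\}$ has positive measure. On it, $q_n$ decays exponentially by Eq. (7).

For $y\ge x+2$,

$$
G_I(x,y)=G_I(x,x)\,\tau_{[x+1,y-1]}\,G_{I\cap(x,\infty)}(y,y).
$$

Hölder's inequality gives exponential decay of the moment of order $1/6$. Interpolating with Eq. (7) gives it for every order $\sigma<1$. ∎

### C. Compactness of the channel data

Fix $\kappa>0$ with $\gamma<2-3\kappa$. Fix $\sigma\in(1/(1+\kappa),1)$ and the corresponding $\mu$. In this subsection $(E,\phi)$ is also random, uniformly distributed on $Q$.

For an end site $e$ of a finite interval $I$, put $Z=G_IP_e$. The *boundary triple* $\mathbf S=(S,S_E,S_\phi)$ consists of $S=G_I(e,e)$ and its derivatives,

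$$
S_E=Z^*Z\ge0,\qquad S_\phi=-Z^*V(\partial_\phi g_\phi)Z .
$$

**Lemma 3.** *Every boundary triple lies, with probability at least $0.99$, in a fixed norm-compact set of triples of compact self-adjoint operators.*

*Moreover, there are arbitrarily large $r$ and sets $\mathcal N_r$ of at least $r/2$ integers in $(r,2r]$ with the following property. For $n\in\mathcal N_r$, with probability at least $0.9$, we have $\|\tau_n\|\ge e^{-C_2r}$, and $\hat\tau=\tau_n/\|\tau_n\|$ lies in a fixed norm-compact set.*

*Proof.* Since $D$ has compact resolvent, a uniform bound on $\|B\|+\|DB\|+\|BD\|$ defines a norm-precompact set of operators $B$.

Let $e'$ be the neighbor of $e$ in $I$. The equation $G_I(K_I-E)=1$ gives

$$
\|ZD\|\le C\big(1+\|G_IP_e\|+\|G_IP_{e'}\|\big).
$$

Together with Eq. (8), this proves the first assertion.

Let $b_n$ be the expectation of $\log\|\tau_n\|$. It is finite and bounded above. Since $\tau_n=-G_{[1,n]}(1,1)\tau_{[2,n]}$, the variable

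$$
\rho_n=\log\frac{\|\tau_{[2,n]}\|}{\|\tau_n\|}
$$

is at least $-\log^+\|G_{[1,n]}(1,1)\|$. Its mean is $b_{n-1}-b_n$. The mean of $\rho_n^+$ is therefore at most $b_{n-1}-b_n+C$, and these bounds are nonnegative.

Take $n_*$ satisfying Eq. (6), and put $r=\lceil n_*/2\rceil$. The bounds above sum to $O(r)$ over $r<n\le n_*$. Hence $b_n\ge-Cr$ throughout this range, and at least $r/2$ of the bounds are $O(1)$. For those $n$, Markov's inequality controls both $\|\tau_n\|$ and

$$
\|D\hat\tau\|\le\|DG_{[1,n]}(1,1)\|\,e^{\rho_n}.
$$

The same argument at the other end controls $\|\hat\tau D\|$. ∎

## IV. Delocalization by a slow relative phase

### A. Resonant cells

A *cell* is an interval $[1,m]$ with potentials $v\in(-W,W)^m$. Attach triples $\mathbf S^o$ at its outer end $1$ and $\mathbf S$ at its inner end $m$. Define

$$
\begin{aligned}
A&=K_{[1,m]}-E-S^oP_1-SP_m,\\
A_E&=-(1+S^o_EP_1+S_EP_m),\\
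A_\phi&=v\,\partial_\phi g_\phi-S^o_\phi P_1-S_\phi P_m .
\end{aligned}
$$

If $\ker A$ is spanned by a unit vector $\psi$, the corresponding level has velocity

$$
u=\frac{dE}{d\phi}=-\frac{\langle\psi,A_\phi\psi\rangle}{\langle\psi,A_E\psi\rangle}.
$$

The next statement, proved in Appendix C, excludes both parallel motion and vanishing coupling.

**Lemma 4.** *Let $(E,\phi)\in Q_0$. Take any two triples of compact self-adjoint operators with $S^o_E,S_E\ge0$, a nonzero $\xi\in\mathfrak h$, and $u_0\in\mathbb R$. There is a cell with $m\ge5$ such that*

$$
\ker A=\mathbb C\psi,\qquad\psi(3)\ne0,\qquad\langle\xi,\psi(m)\rangle\ne0,\qquad u\ne u_0 .
$$

We call site 3 the *tuning site*.

### B. Number of distant crossings

For $n\in\mathcal N_r$, put

$$
\Gamma=e^{-(C_2+1)r},\qquad N=\lceil8(C_2+1)r/\mu\rceil .
$$

Consider an interval $I$ made of five consecutive pieces:

$$
\text{outer block}\ \big|\ \text{left cell}\ \big|\ [1,n]\ \big|\ \text{right cell}\ \big|\ \text{outer block}.
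$$

Each outer block has $N$ sites, and the inner ends of the cells are $0$ and $n+1$.

The *data* are $(E,\phi)$, the four boundary triples facing the cells, and $\hat\tau$. They depend only on the three blocks, and their law does not depend on the lengths of the cells. Define the submultiplicative norm

$$
|||G|||=\sum_{x,y}e^{\mu|x-y|}\|G(x,y)\|.
$$

By Lemmas 2 and 3, for large $r$ the following hold together with probability at least $1/2$. The data lie in a fixed compact set, and

$$
\|\tau_n\|\ge e^{-C_2r},\qquad |||G|||\le r^{1+\kappa}\ \text{ for each of the three blocks}. \tag{9}
$$

For each point of the compact set, apply Lemma 4 twice. First choose a mirror-image right cell with $\hat\tau\psi_R(n+1)\ne0$, taking $\xi$ in the range of $\hat\tau^*$. Then choose a left cell with $\xi=\hat\tau\psi_R(n+1)$ and $u_0=u_R$.

The eigenvalues are simple and increase strictly with the tuning potentials. The implicit function theorem therefore applies to all nearby data and all nearby values of the other cell potentials. It gives tuning values $\lambda_L,\lambda_R\in(-W,W)$ at which $A_L,A_R$ have simple kernels, have no other spectrum in $[-c,c]$, and satisfy

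$$
|\langle\psi_L(0),\hat\tau\psi_R(n+1)\rangle|\ge c,\qquad|u_L-u_R|\ge c . \tag{10}
$$

Finitely many such neighborhoods cover the compact set, so the constants and cell lengths can be taken uniform. For each $n$, choose a neighborhood in which the data lie, together with Eq. (9), with probability at least $c$. Use the cell lengths belonging to it.

Let $Q_n\subset Q$ be the random set of $(E,\phi)$ for which Eq. (9) holds and the data and non-tuning cell potentials lie in the chosen neighborhoods. It is independent of the two tuning potentials, and $\mathbb E|Q_n|\ge c$.

A *crossing* is a point of $Q_n$ at which the actual tuning potentials equal $(\lambda_L,\lambda_R)$. The map $(E,\phi)\mapsto(\lambda_L,\lambda_R)$ is analytic near each point of $Q_n$. For either cell,

$$
\partial_E\lambda=\frac{-\langle\psi,A_E\psi\rangle}{\langle\psi(3),g_\phi\psi(3)\rangle}\ge\frac12,\qquad\partial_\phi\lambda=-u\,\partial_E\lambda .
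$$

The Jacobian thus has modulus at least $|u_L-u_R|/4$. By the area formula, the expected number of crossings in a measurable set $B$ is at least $c\,\mathbb E|Q_n\cap B|$.

Put $h=r^{-1-3\kappa}$. Divide the range of $\phi$ into intervals of length $h$, and sum over $n$. For one of these intervals, centered at $\phi_c$, the numbers $\mathcal X_n$ of crossings with $\phi$ in it satisfy

$$
\sum_{n\in\mathcal N_r}\mathbb E\,\mathcal X_n\ge c\,rh . \tag{11}
$$

### C. Gap at a crossing

Fix one such crossing $(E_*,\phi_*)$, and consider the window

$$
\rho:=|E-E_*|+|\phi-\phi_*|\le h_1:=r^{-1-2\kappa}.
$$

By Eq. (9) and a Neumann series, $|||G|||\le2r^{1+\kappa}$ for the three blocks throughout the window. By the resolvent identity, the columns $Z$ change by $O(r^{-\kappa})$ in norm, and so do the boundary triples. Also,

$$
\|\tau_n\|+\|\nabla_{E,\phi}\tau_n\|\le e^{-\mu r/2}. \tag{12}
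$$

Eliminating the three blocks reduces $K_I-E$ to the Schur complement

$$
\mathcal A=\begin{pmatrix}A_L&-\tau_n\\-\tau_n^*&A_R\end{pmatrix},\qquad-C\le\partial_E\mathcal A\le-1 ,
$$

where $\tau_n$ joins the inner ends of the cells. In the window, $A_L$ and $A_R$ each have exactly one small eigenvalue,

$$
\alpha_{L,R}=-w_{L,R}\big[E-E_*-u_{L,R}(\phi-\phi_*)\big]+o(1)\rho,\qquad1\le w_{L,R}\le C . \tag{13}
$$

Here $o(1)$ refers to $r\to\infty$. By Eq. (10), $\max(|\alpha_L|,|\alpha_R|)\ge c\rho$. In particular, the window contains no other crossing.

The operator $\mathcal A$ has exactly two small eigenvalues $\beta_-\le\beta_+$. Up to $O(\|\tau_n\|^2)$, they are those of

$$
\begin{pmatrix}\alpha_L&-\zeta\\-\bar\zeta&\alpha_R\end{pmatrix},\qquad\zeta=\langle\psi_L(0),\tau_n\psi_R(n+1)\rangle ,
$$

where $\psi_{L,R}$ now denote the eigenvectors for $\alpha_{L,R}$. For $|\phi-\phi_*|\le3h$, the zeros of $\beta_\mp$ give exactly two eigenvalues $e_-\le e_+$ of $K_I(\phi)$ in the window. Both lie within $Ch$ of $E_*$.

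Let $d$ be the value of $\|\tau_n\|$ at the crossing. At $E=e_-$ we have $\beta_-=0$ and $e_+-e_-\ge\beta_+/C$. For a large constant $C_3$ there are two cases.

- If $\rho\ge C_3d$, Eqs. (12) and (13) give $\beta_+\ge c\rho-d-\rho e^{-\mu r/2}\ge d$.
- If $\rho\le C_3d$, then $\tau_n$ differs from its value at the crossing by $o(d)$. Equation (10) gives $\beta_+\ge2|\zeta|-O(d^2)\ge cd$.

Thus, for large $r$, each of $e_\pm(\phi)$ is simple and at distance at least $\Gamma$ from the rest of the spectrum.

We sweep $\phi$ from $\phi_0=\phi_c-2h$ to $\phi_1=\phi_c+2h$. By Eq. (13), the zeros of $\alpha_L$ and $\alpha_R$ are at least $ch$ apart at both endpoints, and their order is reversed. At the endpoints, $e_\pm$ are exponentially close to these zeros. The eigenvector belonging to one cell has norm $O(e^{-\mu r/2}/h)$ on the other.

One of the two branches, which we call $(e,\Psi)$, therefore starts on the left cell and ends on the right cell. Put $\ell=\lceil\log^2r\rceil$, $L=\{|x|\le\ell\}$ and $L'=\{|x-n|\le\ell\}$. The bound on $|||G|||$ gives, for normalized $\Psi$,

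$$
\|1_L\Psi(\phi_0)\|=1-o(1),\qquad\|1_{L'}\Psi(\phi_1)\|=1-o(1). \tag{14}
$$

### D. Adiabatic passage

Take the detuning $\nu=\Gamma^4$ and the duration $t_*=4h/\nu$. We use the standard first adiabatic correction [13], keeping track of leakage out of $I$.

Choose phases so that $\langle\Psi,\Psi'\rangle=0$, where a prime denotes $\partial_\phi$. Let $\mathcal R$ be the reduced resolvent of $K_I$ at $e$, and put $\chi=i\mathcal R\Psi'$. The gap gives

$$
\|\Psi'\|\le C\Gamma^{-1},\qquad\|\chi\|\le C\Gamma^{-2},\qquad\|\chi'\|\le C\Gamma^{-3}.
$$

Along $\phi=\phi_0+\nu t$, the vector $\Phi=e^{-i\int e\,dt}(\Psi+\nu\chi)$ satisfies

$$
(i\partial_t-K_I)\Phi=i\nu^2e^{-i\int e\,dt}\chi' .
$$

To estimate the leakage, let $\|f\|_w$ be the maximum over the outer blocks of $e^{\mu d(x)}\|f(x)\|$, where $d(x)$ is the distance to the adjacent cell. If $(K_I-e)f=k$, then

$$
\|f\|_w\le Cr^{1+\kappa}\big(\|k\|_w+\|f\|\big).
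$$

Apply this successively to

$$
(K_I-e)\Psi=0,\qquad(K_I-e)\Psi'=(e'-K_I')\Psi,\qquad(K_I-e)\chi=i\Psi' .
$$

It follows that $\Psi$ and $\chi$ have norm at most $\Gamma^{-3}e^{-\mu N}\le\Gamma^5$ at the ends of $I$.

Extended by zero, $\Phi$ thus solves Eq. (4) with a residual $O(\Gamma^5)$. Since $t_*\le\Gamma^{-4}$, Duhamel's formula gives a total error $O(\Gamma)$. The exact evolution $\mathcal U$ of Eq. (4) maps $\Psi(\phi_0)$ to $\Psi(\phi_1)$, up to a phase and this error. By Eq. (14),

$$
\|1_{L'}\,\mathcal U\,1_L\Psi(\phi_0)\|^2\ge\tfrac12 . \tag{15}
$$

### E. Growth of the MSD

Let $\omega=\Omega p+(\nu,0,\dots,0)$, which belongs to $\mathcal O$ for large $r$. Put $U_s=U(t_*;\theta(s,\phi_0),\omega)$.

Distinct crossings counted by $\mathcal X_n$ differ in energy by at least $h_1/2$, which is much larger than $h$. By Eq. (5), their eigenvalues $e(\phi_0)$ are distinct modulo $\Omega$. The corresponding vectors $\Psi(\phi_0)$ are therefore orthonormal at every $s$. Summing Eq. (15) over them gives

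$$
\big\langle\|1_{L'}U_s1_L\|_2^2\big\rangle\ge\tfrac12\mathcal X_n .
$$

By translation invariance, the expectation of the left side is at most

$$
(2\ell+1)\sum_{|y-n|\le2\ell}\mathbb E\big\langle|\langle y|U_s|0\rangle|^2\big\rangle .
$$

Now sum over $n\in\mathcal N_r$. Each $y$ occurs at most $4\ell+1$ times and satisfies $y\ge r/2$. Equation (11) yields

$$
\big\langle m_2(t_*;\theta(s,\phi_0),\omega)\big\rangle\ge c\,\frac{r^3h}{\ell^2}\ge c\,\frac{r^{2-3\kappa}}{\log^4r}.
$$

But $t_*\le e^{Cr}$, so Eq. (3) bounds the left side by $Cr^\gamma$. Since $\gamma<2-3\kappa$ and $r$ is arbitrarily large, this is a contradiction.

Each closed set of Sec. II A therefore has empty interior. Remove these sets for $R\in\mathbb N$ and $\gamma=2-1/j$, $j\in\mathbb N$, together with the rational hyperplanes. What remains is the required set $\mathcal G$. ∎

## V. Summary and discussion

We have proved that the driven Anderson chain has unbounded MSD for generic incommensurate frequencies, for all $M\ge2$, $W>0$ and $0<\epsilon<M^{-1/2}$. Table I compares this with the earlier picture.

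**Table I.** Behavior under weak driving.

| Setting | $M=2$ | $M\ge3$ |
|---|---|---|
| Numerics, selected frequencies [1] | localized | localized for $\epsilon<\epsilon_c$ |
| Proof, spatially decaying drive, strong disorder, most frequencies [5] | localized | localized |
| This work, Eq. (1), generic frequencies | delocalized | delocalized |

There are two consequences for the phase diagram.

First, fix $W$ and intersect the sets $\mathcal G$ over rational $\epsilon$. For generic $\omega$, the delocalized values of $\epsilon$ are then dense in $(0,M^{-1/2})$. The threshold for unbounded spreading is zero, already at $M=2$.

Second, define the localization length by $\sup_t\sqrt{m_2(t)}$. The frequencies for which it exceeds any given number form an open dense set. It is therefore unbounded on every open set of frequencies, even when restricted to Diophantine vectors. An estimate such as $e^{c\epsilon}/W^2$, found numerically in Ref. [1], cannot hold uniformly on any such set.

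Genericity here is in the sense of Baire. The theorem does not decide the behavior for Lebesgue-almost every $\omega$, or for the particular vectors simulated in Ref. [1]. It gives logarithmic growth along a sequence of times and does not establish normal diffusion. It shows that a localized phase, if present, requires a condition on the frequencies beyond incommensurability.

## Appendix A: Uniformity in the initial phases

Let $X$ be the position operator. For a translation-covariant random operator $B$, put $\|B\|_*^2=\mathbb E\|B|0\rangle\|^2$. Translation invariance gives $\|B\|_*=\|B^*\|_*$. This norm is thus unchanged by multiplication on either side by a covariant unitary.

Since $\sqrt{m_2}=\|[X,U]\|_*$, the quantity $\sqrt{m_2}$ is subadditive under products and invariant under inverses.

Suppose $m_2(t;\theta^0,\omega)\le R\log^\gamma(2+t)$ on an open set. Let $\mathcal O$ be a ball whose closure lies in that set. Given $\omega\in\mathcal O$, $\theta$ and $t$, put $t_0=C(2+t)^3$ with $C$ large. Choose $\omega'$ with $|\omega_j'-\omega_j|\le2\pi/t_0$ and $\theta^0+\omega't_0\equiv\theta$. Then

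$$
U(t;\theta,\omega')=U(t+t_0;\theta^0,\omega')\,U(t_0;\theta^0,\omega')^{-1},
$$

so $m_2(t;\theta,\omega')\le C\log^\gamma(2+t)$.

Up to time $t$, the Hamiltonians for $\omega$ and $\omega'$ differ by a diagonal operator of norm $O(t/t_0)$. Also $\|[X,U(t)]\|\le2|t|$. Duhamel's formula gives

$$
\big\|[X,U(t;\theta,\omega)-U(t;\theta,\omega')]\big\|\le Ct^3/t_0\le C .
$$

This proves Eq. (3).

## Appendix B: Fractional moments

We use the following weak-type estimate [14, Lemma 3.1]. If $A$ is maximally dissipative and $B_1,B_2$ are Hilbert–Schmidt, then

$$
\big|\{t\in\mathbb R:\|B_1(A-t+i0)^{-1}B_2\|_2>\lambda\}\big|\le C\|B_1\|_2\|B_2\|_2/\lambda ,
$$

with a universal constant $C$.

For $x\ne y$, write $V_x=t+t'$ and $V_y=t-t'$. For $x=y$, put $V_x=t$. The compression of $(K_I-z)^{-1}$ to these sites has the form $-g_\phi^{-1/2}(A-t)^{-1}g_\phi^{-1/2}$. Here $A$ is maximally dissipative and independent of $t$. Integrating over $t$ gives

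$$
\mathbb E_{V_x,V_y}\|B_1G_I(x,y)B_2\|_2^\sigma\le C_\sigma\|B_1\|_2^\sigma\|B_2\|_2^\sigma, \tag{B1}
$$

for $B_1,B_2$ independent of $V_x,V_y$.

Let $R_0=(D-i)^{-1}$, which is Hilbert–Schmidt on $\mathfrak h$, and let $Y=\Delta_I+g_\phi V+i-z$. Then

$$
G_I=R_0-R_0YR_0+R_0YG_IYR_0 .
$$

The operator $Y$ has range one in $x$. Its blocks are combinations of $1$ and $g_\phi$ with bounded coefficients. Equation (B1) therefore gives the first bound of Eq. (7).

The second bound follows from Eq. (B1), independence, and

$$
\tau_{n+n'+1}=\tau_n\,G_{[1,n+n'+1]}(n+1,n+1)\,\tau_{[n+2,n+n'+1]} .
$$

## Appendix C: Construction of a resonant cell

We prove Lemma 4, writing $g=g_\phi$. If $B$ is $D$ plus a bounded operator with nonnegative imaginary part, then for $\operatorname{Im}v>0$,

$$
\|(B+vg)^{-1}\|\le\frac1{g_-\operatorname{Im}v},\qquad iy(B+iyg)^{-1}\to g^{-1}\ \text{ strongly as }y\to\infty . \tag{C1}
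$$

The limit also holds if the bounded part varies in a bounded set. We also use that a kernel vector of $A$ vanishing on two consecutive sites vanishes identically.

### 1. Coupling to an open channel

Let $F$ be periodic with $\Omega F'=g-1$. A semi-infinite lead with constant potential $b$, where $\operatorname{Im}b>0$, has boundary Green function

$$
\Sigma(b)=e^{-ibF}\,\mathfrak m(D-E+b)\,e^{ibF},\qquad\mathfrak m(x)=\tfrac12\big(x-\sqrt{x^2-4}\big).
$$

It is norm-continuous up to the real axis. Since $|E|<2$, we have $-\operatorname{Im}\Sigma(0)\ge c\,|1\rangle\langle1|$, where $1\in\mathfrak h$ is the constant function. Put

$$
A_\infty(b)=K_{[1,l]}-E-\Sigma(b)P_1-SP_l .
$$

We claim that, for some $l$ and some potentials in $(-W,W)^l$, the operator $A_\infty(0)$ is invertible and

$$
\langle1,A_\infty(0)^{-1}(1,l)\,\xi\rangle\ne0 . \tag{C2}
$$

By the analytic Fredholm theorem, applied to one variable at a time, it suffices to find such potentials in the upper half-plane.

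Take $l=2j+1$. Give the odd sites the potential $iy$, and the even sites the potentials $v_1,\dots,v_j$. Up to sign, the end-to-end block is $B_1\cdots B_l$, where

$$
B_x=(D-E+V_xg-B_{x+1})^{-1},\qquad B_{l+1}=S,
$$

and $\Sigma(0)$ is also subtracted at $x=1$. By Eq. (C1), $(iy)^{j+1}B_1\cdots B_l$ converges strongly to

$$
g^{-1}R(v_1)g^{-1}\cdots R(v_j)g^{-1},\qquad R(v)=(D-E+vg)^{-1}.
$$

Let $\mathfrak s\ne0$ be the closed span of all these products applied to $\xi$. It is invariant under $g^{-1}R(v)$. Letting $v\to i\infty$ shows that it is invariant under $g^{-2}$, hence under continuous functions of $g$, hence under $R(v)$.

Now $g^{1/2}R(v)g^{1/2}$ is the resolvent of a self-adjoint operator with discrete spectrum, so $\mathfrak s$ reduces that operator. The projection on $\mathfrak s$ therefore commutes with both $g$ and $D$.

Commutation with $D$ makes it a Fourier multiplier. Commutation with $g$ makes the multiplier periodic with every period $p_j$. Since the $p_j$ have greatest common divisor 1, the multiplier is constant. Thus $\mathfrak s=\mathfrak h$, and Eq. (C2) follows.

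### 2. A level that couples to $\xi$

Let $\boldsymbol\xi$ be the vector equal to $\xi$ at the inner end and zero elsewhere. Put $f_\infty(b)=\langle\boldsymbol\xi,A_\infty(b)^{-1}\boldsymbol\xi\rangle$. Equation (C2) and the bound on $\operatorname{Im}\Sigma(0)$ give $\operatorname{Im}f_\infty(0)\ne0$.

Replace the lead by $k\ge4$ sites of potential $b$, terminated by $S^o$. This gives a cell with $m=k+l$. Put $f_k(b)=\langle\boldsymbol\xi,A^{-1}\boldsymbol\xi\rangle$.

The functions $-f_k$ are meromorphic Herglotz functions, real on the real axis. For large $\operatorname{Im}b$ the continued fraction for the lead is a contraction, so $f_k\to f_\infty$ there. Their representing measures thus converge vaguely. If no $f_k$ had a pole in $(-W,W)$, then $f_\infty$ would be real on that interval, a contradiction.

For some $m\ge5$, the set

$$
\mathcal P=\{v\in(-W,W)^m:\ \boldsymbol\xi\not\perp\ker A(v)\}
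$$

is therefore nonempty.

We need a persistence property. Let $v\in\mathcal P$, and let $J$ be a set of sites on which no nonzero kernel vector vanishes identically. By first-order perturbation theory,

$$
t\mapsto\langle\boldsymbol\xi,A(v+t1_J)^{-1}\boldsymbol\xi\rangle
$$

has a pole with nonzero residue at $0$. A contour integral shows that a nearby pole survives any small real change of $v$. This pole is real: a kernel vector at nonreal $t$ would vanish on $J$, and would then lie in the kernel for all $t$. Thus any small change of $v$ can be compensated by a small shift on $J$, while staying in $\mathcal P$.

Using $J=\{3,4\}$, change $v_1,v_2$ so that the restrictions of $A$ to $\{1\}$ and $[1,2]$ are invertible. Using $J=\{2,3\}$, make the restrictions to $[4,m]$ and $[5,m]$ invertible as well. Every nonzero kernel vector now has $\psi(3)\ne0$, so we may use $J=\{3\}$ from here on.

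### 3. Simplicity and velocity

Add $w$ to both $v_2$ and $v_4$, and eliminate all sites except 3. With $\lambda=v_3$, the kernel equation becomes

$$
\big(D-E+\lambda g-\Pi(w)\big)\psi(3)=0, \tag{C3}
$$

$$
\Pi(w)=\big(D-E+(v_2+w)g-S_-\big)^{-1}+\big(D-E+(v_4+w)g-S_+\big)^{-1}.
$$

Here $S_\pm$ are the self-adjoint boundary Green functions of the restrictions to $[5,m]$ and $\{1\}$. For $\Pi=0$, the eigenvalues $\lambda=E+j\Omega$, $j\in\mathbb Z$, are simple, and their eigenfunctions have modulus one.

Let $\mathcal W$ be the union of a small disc about $0$ and the vertical half-strip above it. On $\mathcal W$, the family $\Pi(w)$ is analytic, compact-valued and norm-precompact, and it tends to zero at $i\infty$.

On the circles $|\lambda-E|=(j+\frac12)\Omega$, the unperturbed resolvent is uniformly bounded and tends strongly to zero as $j\to\infty$. Its product with $\Pi(w)$ thus tends to zero in norm, uniformly on $\mathcal W$. We can therefore fix one circle enclosing $[-W,W]$ that meets no eigenvalue for any $w\in\mathcal W$.

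The eigenvalues $\lambda_j(w)$ inside this circle are the roots of a polynomial with analytic coefficients. They are distinct for large $\operatorname{Im}w$, so the discriminant has only isolated zeros.

Now let $(E,\phi)$ vary, with $S^o$ and $S$ varying affinely as prescribed by their triples. For $w=iy\to i\infty$, Eq. (C1) and first-order perturbation theory give

$$
w\,(\lambda_j-E-j\Omega)\to2\langle1/g_\phi\rangle .
$$

The left side is analytic and uniformly bounded in a fixed complex neighborhood of $(E,\phi)$. By Vitali's theorem we may differentiate the limit:

$$
\partial_E\lambda_j=1+o(1),\qquad\partial_\phi\lambda_j=\frac2w\big(\partial_\phi\langle1/g_\phi\rangle+o(1)\big).
$$

The product $\prod_j(\partial_\phi\lambda_j+u_0\partial_E\lambda_j)$ is single-valued and analytic away from the zeros of the discriminant. It is nonzero for large $y$. For $u_0\ne0$ this follows from the first formula, and for $u_0=0$ from the second and Eq. (5).

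Consequently, for all but countably many real $w$ near $0$, every eigenvalue of Eq. (C3) in $(-W,W)$ is simple and has velocity $-\partial_\phi\lambda/\partial_E\lambda\ne u_0$. Choose such a $w$, and adjust $v_3$ by the persistence property. The resulting cell has all the properties in Lemma 4. ∎
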